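\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{letteredcorollary}[letteredtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}

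\begin{document}

\title{The Optimal Twist for Stability of Kernel Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rekuski proved that the kernel sheaf of a torsion-free sheaf of rank $1$ becomes slope stable after a sufficiently large twist.
We determine exactly which twists guarantee stability, in terms of the dimension, the regularity and an integer bound for the normalized degree.
The threshold grows linearly, and it holds on normal varieties in every characteristic.
We also show that on a normal variety of degree $d$ and any dimension at least $2$, the kernel bundle of $\sO_X(k)$ is slope stable for all positive $k\geq 2d-4$.
\end{abstract}

\maketitle

\section{Introduction}

Kernels of evaluation maps are among the few sources of slope stable sheaves available on every projective variety.
A globally generated, torsion-free sheaf $\sF$ of rank $1$ on $X$ has a kernel sheaf $\sM_{\sF}$, defined by
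\[
0\to\sM_{\sF}\to H^0(\sF)\otimes\sO_X\to\sF\to 0.
\]
On a curve of genus $g\geq1$ it is stable once $\deg(\sF)\geq 2g+1$ \cite{EL}.
Ein, Lazarsfeld and Mustopa proved an asymptotic version on surfaces, conjectured one in all dimensions, and asked for an effective bound \cite[Theorem A, Conjecture 2.6, Problem 2.4]{ELM}.

For very ample polarizations, Rekuski proved the conjecture through a numerical criterion \cite[Theorem 4.3, Corollary 4.4]{Rek}.
The criterion yields an effective twist, given by the regularity and the largest roots of auxiliary polynomials \cite[Remark 4.5]{Rek}.
This twist can be very large.
For a smooth surface of degree $d$ in $\PP^3$, the criterion has an error term of size about $d^3/4$, and it applies to $\sO_X(k)$ only when $k$ has order at least $d^3$.
Our main result is the optimal bound.
Every sheaf has a $0$-regular twist, so we measure from there.

\begin{letteredtheorem}\label{thm:A}
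Let $n\geq 2$ and $k,m\geq 1$ be integers. The following are equivalent.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:star}
\binom{k+m+n-1}{n}-1<(k+m-1)\binom{k+n-1}{n-1}.\tag{$*$}
\end{equation}
\item For every normal projective variety $X$ of dimension $n$, every very ample divisor $H$, and every $0$-regular torsion-free sheaf $\sL$ of rank $1$ with $\deg_H(\sL)\leq mH^n$, the sheaf $\sM_{\sL(k)}$ is $\mu_H$-stable.
\end{enumerate}
\end{letteredtheorem}

On surfaces, \eqref{eq:star} says simply that $k>m$.
In every dimension it gives a linear bound, whose constant cannot be improved even for powers of $\sO_X(1)$ on smooth varieties.

\begin{letteredcorollary}\label{cor:B}
Let $n\geq2$ and $m\geq 1$ be integers, and put $\theta=n^{1/(n-1)}$.
\begin{enumerate}
\item Inequality \eqref{eq:star} holds for all $k>m/(\theta-1)$.
\item If $X$ and $H$ are as in Theorem \ref{thm:A} and $\sO_X$ is $m$-regular, then $\sM_{\sO_X(k)}$ is $\mu_H$-stable for all $k>\frac{\theta}{\theta-1}m$.
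\item If $n-1\leq m\leq k\leq\frac{\theta}{\theta-1}(m-\frac n2)$, there is a smooth $n$-fold $X$ with a very ample $H$ such that $\sO_X$ is $m$-regular and $\sM_{\sO_X(k)}$ is not $\mu_H$-semistable.
\end{enumerate}
\end{letteredcorollary}

The constant $\theta/(\theta-1)$ is $2$ for surfaces and is asymptotic to $n/\log n$.
If regularity is replaced by degree, the dependence on the dimension disappears.

\begin{letteredtheorem}\label{thm:C}
Let $X$ be a normal projective variety of dimension $n\geq2$, let $H$ be very ample, and let $d=H^n$.
Then $\sM_{\sO_X(k)}$ is $\mu_H$-stable for all $k\geq\max\{1,2d-4\}$.
\end{letteredtheorem}

Linear growth in $d$ is necessary (Remark \ref{rem:degree}).
It was suggested in \cite{ELM} that an effective statement should involve adjoint bundles.
Remark \ref{rem:adjoint} shows that no fixed $k$ makes the kernel bundle of $K_X+kH$ $\mu_H$-stable on all surfaces.

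\subsection*{Outline}
Section 2 collects background and earlier results.
Section 3 develops the comparison of sections used in the proofs.
Section 4 contains the stability statements, and Section 5 the examples showing optimality.

We start as Butler \cite{But} and Rekuski \cite{Rek} do.
A destabilizing subsheaf $\sN\subset\sM_{\sF}$ gives a globally generated sheaf $\sQ=(H^0(\sF)\otimes\sO_X)/\sN$ with many sections.
Rekuski bounds $h^0(\sQ)$ using only the rank and degree of $\sQ$ and invariants of $X$.
We also use the surjection $\sQ\to\sF$.
The space $H^0(\sF)$ carries two filtrations by vanishing along a general curve section, one measured in $\sQ$ and one in $\sF$.
Proposition \ref{prop:comparison} shows that the graded pieces of high order for $\sQ$ inject into those for $\sF$.
The pieces of low order are controlled by regularity and convexity.

\subsection*{Notation and Assumptions}
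The base field is algebraically closed of any characteristic.
Throughout, $X$ is a normal projective variety of dimension $n\geq 2$, $H$ is very ample, $d=H^n$, and $\sE(j)=\sE\otimes\sO_X(jH)$.
For general $H_1,\dots,H_{n-1}\in|H|$ we put
\[
X_0=X,\qquad X_i=H_1\cap\dots\cap H_i,\qquad S=X_{n-2},\qquad C=X_{n-1}.
\]
By the Bertini theorems each $X_i$ is a normal variety, so $C$ is a smooth curve. Its genus is $g$.
This flag is chosen after the finitely many torsion-free sheaves $\sE$ under discussion.
Thus each $\sE$ is locally free along $C$, and its restrictions $\sE_{X_i}$ are torsion-free \cite[Corollary 1.1.14]{HL}.
We have $\deg_H(\sE)=\deg(\sE_C)$ and $\mu_H(\sE)=\deg_H(\sE)/\rank(\sE)$.
We write $x_+=\max\{x,0\}$.

\section{Generalities on Kernel Sheaves and Regularity}

A torsion-free sheaf $\sE$ is $\mu_H$-stable if all its nonzero subsheaves of smaller rank have smaller slope. It is $\mu_H$-semistable if none has larger slope.
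It is $m$-regular if $H^i(\sE(m-i))=0$ for all $i>0$.
By \cite[Lecture 14]{Mum}, a $0$-regular sheaf $\sL$ is globally generated and $j$-regular for all $j\geq0$, and each $\sL_{X_i}$ is again $0$-regular. Hence
\begin{equation}\label{eq:regular}
H^0(\sL(j))\to H^0(\sL_C(j))\ \text{ is onto for } j\geq0,\qquad H^1(\sL_C(j))=0\ \text{ for } j\geq-1.
\end{equation}

Besides \cite{ELM} and \cite{Rek}, the following work in higher dimensions is closest to ours.
\begin{itemize}
\item Kernel sheaves on projective space were studied by Flenner \cite{Fle}, Brenner \cite{Bre} and Coand\u{a} \cite{Coa}.
\item In Picard rank $1$, Jiang and Ren \cite{JR} give a stability criterion in terms of the Hilbert polynomial. Sarkar \cite{Sar} gives another criterion, along with unstable examples.
\item Devey, Hering, Jochemko and S\"u\ss\ \cite{DHJS} show on toric surfaces that asymptotic stability can fail if the polarization differs from the twisting divisor.
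\item Mondal \cite{Mon} proves that a torsion-free sheaf of any rank on a smooth surface is Gieseker stable exactly when the kernel bundles of all its large twists are slope stable. His threshold comes from boundedness and depends on the surface and the Hilbert polynomial.
\end{itemize}

We need three standard facts about curves. A line bundle on $C$ is called special if its $H^1$ is nonzero.

\begin{lemma}\label{lem:curve}
Let $\sA$ be a line bundle of nonnegative degree and $\sE$ a nonzero vector bundle on $C$.
\begin{enumerate}
\item We have $h^0(\sA)\leq\deg(\sA)+1$. If $\sA$ is special, then $h^0(\sA)\leq\frac12\deg(\sA)+1$ and $d\geq2$.
\item If $\sE$ is globally generated, its invertible subsheaves have degree at most $\deg(\sE)$, and
\[
h^0(\sE)-\rank(\sE)\leq h^0(\det\sE)-1,\qquad h^0(\sE(-j))\leq h^0((\det\sE)(-j))\quad(j\geq1).
\]
\item The function $j\mapsto h^0(\sE(-j))$ is convex.
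\end{enumerate}
\end{lemma}
\begin{proof}
The special case of (1) is Clifford's theorem. In that case $g\geq1$, so $C$ is not a line.
For (2), quotients of $\sE$ have nonnegative degree, and $\sE$ has a trivial subbundle with quotient $\det\sE$ \cite[Theorem 2]{Ati}.
For (3), take sections in the sequence $0\to\sE(-j-1)\to\sE(-j)^{\oplus2}\to\sE(-j+1)\to0$ given by a base point free pencil.
\end{proof}

\section{Comparing Global Sections}\label{sec:compare}

We begin with some numerical preparation. Define
\[
p_j=\binom{j+n-2}{n-2},\qquad P(x)=\binom{x+n-1}{n-1},\qquad \Psi(x)=\frac1x\left(\binom{x+n}{n}-1\right).
\]
Here $p_j$ counts the $y\in\mathbb{Z}_{\geq0}^{n-1}$ with $|y|:=\sum y_i=j$.
Both $P$ and $\Psi$ are polynomials of degree $n-1$ with positive coefficients.
For integers $t\geq1$ and $j\geq 0$, put $\phi_t(j)=\min\{1,(t+1-j)_+/t\}$.
Summing $\sum_{j=0}^tp_j=P(t)$ gives
\begin{equation}\label{eq:sums}
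\sum_{j\geq0}p_j(t+1-j)_+=t\Psi(t)+1,\qquad \sum_{j\geq0}p_j\phi_t(j)=\Psi(t)=\frac1t\sum_{j=1}^tP(j)\geq 2.
\end{equation}
Inequality \eqref{eq:star} reads $\Psi(k+m-1)<P(k)$.

\begin{lemma}\label{lem:numerical}
Assume \eqref{eq:star}. Then $m<k$. Moreover, for integers $0\leq a\leq b\leq k$ with $a+b\leq k+m-1$,
\[
\Psi(k+m-1-a-b)<\frac{1}{b-a+1}\sum_{i=a}^{b}P(k-i).
\]
\end{lemma}
\begin{proof}
Since $P$ is convex on $[0,\infty)$, \eqref{eq:sums} gives $P(\frac{k+m}2)\leq\Psi(k+m-1)<P(k)$. So $m<k$, and $\kappa:=k-m+1\geq2$.

We claim that $\Psi(z)/P(\frac{z+\kappa}2)$ is nondecreasing for $z\geq0$.
Let $G(x)=\binom{x+n}{n}$. By Rolle's theorem, $(n-1)!\,G'(x)=\prod_{i=1}^{n-1}(x+\rho_i)$ with $i<\rho_i<i+1$.
Since $\Psi(z)=\frac12\int_{-1}^1G'(\frac{1+\tau}2z)\,d\tau$, we get
\[
\frac{\Psi(z)}{P(\frac{z+\kappa}2)}=\prod_{i=1}^{n-1}\frac{z+2\rho_i}{z+\kappa+2i}\cdot\frac12\int_{-1}^1\prod_{i=1}^{n-1}\left(1+\frac{\tau z}{z+2\rho_i}\right)d\tau.
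\]
Each factor of the first product increases with $z$, because $2\rho_i<\kappa+2i$.
Odd powers of $\tau$ integrate to zero, so the integral is a polynomial with nonnegative coefficients in the increasing functions $z/(z+2\rho_i)$.
This proves the claim.

By \eqref{eq:star} the ratio is less than $1$ at $z=k+m-1$.
Hence $\Psi(k+m-1-a-b)<P(k-\frac{a+b}2)$, and convexity of $P$ finishes the proof.
\end{proof}

Next we filter sections along the flag, as in the construction of Okounkov bodies \cite{LM}, but stopping at $C$.

\begin{lemma}\label{lem:graded}
Let $\sE$ be torsion-free and let $W\subseteq H^0(\sE)$ be a subspace.
There are subspaces $W_y\subseteq H^0(\sE_C(-|y|))$, for $y\in\mathbb{Z}_{\geq0}^{n-1}$, with the following properties.
\begin{enumerate}
\item $\dim W=\sum_y\dim W_y$.
\item A morphism $\sE\to\sE'$ carrying $W$ into $W'$ carries $W_y$ into $W'_y$.
\item $W_y$ lies in the image of $H^0(\sE_S(-|y|))$.
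\item If $W=H^0(\sE)$, then $W_y$ contains the image of $H^0(\sE(-|y|))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_i$ be an equation of $H_i$.
Put $W^{(a)}=\{\sigma\in H^0(\sE(-a)):h_1^a\sigma\in W\}$, and let $W_a$ be its image in $H^0(\sE_{X_1}(-a))$.
The kernel of $W^{(a)}\to W_a$ is $h_1W^{(a+1)}$, and $W^{(a)}=0$ for $a\gg0$. Thus $\dim W=\sum_a\dim W_a$.
Repeat the construction for each $W_a$ on $X_1$ using $h_2$, and continue until $C$ is reached.
Properties (1)--(3) are then immediate.
For (4), if $\sigma\in H^0(\sE(-|y|))$, then $h_1^{y_1}\cdots h_{n-1}^{y_{n-1}}\sigma\in W$ gives $\sigma|_C\in W_y$.
\end{proof}

For the rest of this section, $\sF$ is a globally generated, torsion-free sheaf of rank $1$ and degree $\Delta>0$, and we suppose that $\sM=\sM_{\sF}$ is not $\mu_H$-stable.
Then $\sM$ has a torsion-free, $\mu_H$-semistable quotient $\sK=\sM/\sN$ with $\mu_H(\sK)\leq\mu_H(\sM)<0$ and $\sN,\sK\neq0$.
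Indeed, take the last Harder--Narasimhan quotient if $\sM$ is not semistable, and a proper torsion-free quotient of the same slope otherwise.
Put $V=H^0(\sF)$ and $\sQ=(V\otimes\sO_X)/\sN$. The sequence
\begin{equation}\label{eq:KQF}
0\to\sK\to\sQ\to\sF\to0
\end{equation}
shows that the globally generated sheaf $\sQ$ is torsion-free. Set
\[
r=\rank(\sN),\quad s=\rank(\sK),\quad \ell=-\deg_H(\sK)>0,\quad \delta=\deg_H(\sQ)=\Delta-\ell,\quad \sD=\det(\sQ_C).
\]

The composition $V\to H^0(\sQ)\to H^0(\sF)$ is the identity.
So Lemma \ref{lem:graded} applies to $V$ in two ways, giving spaces and maps $V_y^{\sQ}\to V_y^{\sF}$.
For $y\neq0$ and $j\geq1$ put
\[
u_y=\dim V_y^{\sQ},\qquad u'_y=\dim V_y^{\sF},\qquad q_j=h^0(\sQ_C(-j)),\qquad f_j=h^0(\sF_C(-j)).
\]
At the index $0$ we subtract the ranks of $\sQ$ and $\sF$:
\[
u_0=\dim V_0^{\sQ}-s-1,\quad u_0'=\dim V_0^{\sF}-1,\quad q_0=h^0(\sQ_C)-s-1,\quad f_0=h^0(\sF_C)-1.
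\]
All these numbers are nonnegative. As $\dim V=r+s+1$, Lemmas \ref{lem:graded} and \ref{lem:curve} give
\begin{equation}\label{eq:basic}
r=\sum_yu_y,\quad r+s=\sum_yu'_y,\quad u_y\leq q_{|y|},\quad q_0\leq h^0(\sD)-1,\quad q_j\leq h^0(\sD(-j))\ \ (j\geq1).
\end{equation}
In particular $r\leq\sum_j p_jq_j$, so $r>0$ forces $\delta>0$.
The inequality $\mu_H(\sK)\leq\mu_H(\sM)$ now becomes
\begin{equation}\label{eq:destab}
\frac s\ell\leq\frac{r+s}{\Delta}\leq\frac r\delta.
\end{equation}

Although $\sK$ is semistable of negative degree, $\sK_C$ could have very positive subbundles.
The next proposition deals with them.
Its proof is a descent argument in the style of the Grauert--M\"ulich theorem \cite[Section 3.1]{HL}. It uses sections in place of derivatives, and so works in every characteristic.

\begin{proposition}\label{prop:comparison}
Let $a$ be an integer with $2ad>\delta$.
\begin{enumerate}
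\item If $H^0(\sK_C(-a))=0$, then $V_y^{\sQ}\to V_y^{\sF}$ is injective for $|y|\geq a$.
\item If $H^0(\sK_C(-a))\neq0$, then $\sQ_C$ has a line subbundle $\sA$ of degree at least $ad$ such that $V_y^{\sQ}=0$ whenever $|y|d>\delta-\deg(\sA)$. In particular $V_y^{\sQ}=0$ for $|y|\geq a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows by restricting \eqref{eq:KQF} to $C$.

For (2), by Lemma \ref{lem:graded}(3) it is enough to find $\sA$ with $H^0(\sQ_S(-j))=0$ whenever $jd>\delta-\deg(\sA)$.
By generic flatness and base change, we may prove this for the generic flag.
So let $C$ and $S$ be the generic fibers of the universal linear sections over $|H|^{n-1}$ and $|H|^{n-2}$.
These universal sections are fiber products of projective bundles over $X$.
Hence, if $E$ is the function field of $X$, the function fields of $C$ and $S$ are
\[
E(\mathbf{x}_1,\dots,\mathbf{x}_{n-1})\quad\text{and}\quad E(\mathbf{x}_1,\dots,\mathbf{x}_{n-2}).
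\]
Here the $\mathbf{x}_i$ are independent blocks of variables, and $\mathbf{x}_i$ gives affine coordinates for the hyperplane $H_i$ through the generic point $\eta$ of $X$.

Let $\sA\subseteq\sK_C$ be the saturation of the image of a nonzero map $\sO_C(a)\to\sK_C$.
The bundle $\sQ_C/\sA$ is globally generated of degree $\delta-\deg(\sA)$.
Therefore $\sA$ contains every invertible subsheaf of $\sQ_C$ of degree greater than $\delta-\deg(\sA)$.
In particular, $\sA$ is the only line subbundle of degree greater than $\delta/2$.
Its generic fiber is a line
\[
\Lambda\subseteq\sK_\eta\otimes_EE(\mathbf{x}_1,\dots,\mathbf{x}_{n-1}),
\]
and by uniqueness $\Lambda$ is invariant under permutations of the blocks $\mathbf{x}_i$.

Suppose $\sQ_S(-j)$ has a nonzero section, where $jd>\delta-\deg(\sA)$.
Since $\sQ_S$ is torsion-free and $C\to S$ is dominant, we obtain a nonzero map $\sO_C(j)\to\sQ_C$. It must land in $\sA$.
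So $\Lambda$ is defined over the function field of $S$.
That is, the ratios of its coordinates in a basis of $\sK_\eta$ do not involve $\mathbf{x}_{n-1}$.
By symmetry they involve no $\mathbf{x}_i$, so $\Lambda$ is defined over $E$.

Let $\sB\subseteq\sK$ be the corresponding saturated subsheaf of rank $1$.
The torsion-free sheaf $\sK/\sB$ is locally free along $C$, so $\sB_C=\sA$.
Then $\deg_H(\sB)>0$. This is impossible, as $\sK$ is semistable of negative degree.
\end{proof}

\section{Effective Slope Stability}

\begin{theorem}\label{thm:main}
Let $k,m\geq1$ be integers satisfying \eqref{eq:star}.
If $\sL$ is a $0$-regular torsion-free sheaf of rank $1$ with $\deg_H(\sL)\leq md$, then $\sM_{\sL(k)}$ is $\mu_H$-stable.
\end{theorem}
\begin{proof}
Suppose not, and use the notation of Section \ref{sec:compare} for $\sF=\sL(k)$. We will contradict \eqref{eq:destab}.
By Lemma \ref{lem:numerical} we have $k\geq2$ and $\Delta\leq(k+m)d<2kd$.
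By \eqref{eq:regular} and Lemma \ref{lem:graded}(4), $u'_y=f_{|y|}$ for $|y|\leq k$. Hence
\begin{equation}\label{eq:lower}
r+s\geq\sum_{j=0}^kp_jf_j.
\end{equation}
By \eqref{eq:regular} and Riemann--Roch,
\[
f_0=\Delta-g,\qquad f_j=\Delta-jd+1-g\quad(1\leq j\leq k+1).
\]
Thus $\Delta\geq f_0\geq f_1=kd+f_{k+1}>\Delta/2$.
For $j\leq k$ we record that
\begin{equation}\label{eq:drop}
q_j\leq f_j-\ell\quad\Longrightarrow\quad \frac{q_j}{\delta}\leq1-\frac{\Delta-f_j}{\delta}\leq\frac{f_j}{\Delta},
\end{equation}
where the last inequality is strict if $f_j<\Delta$.
By \eqref{eq:basic}, the hypothesis of \eqref{eq:drop} holds whenever $\sD(-j)$ is nonspecial.
If instead $\sD(-j)$ is special and $j\in\{0,1\}$, then $q_j\leq\delta/2$ by Lemma \ref{lem:curve}(1). Either way,
\begin{equation}\label{eq:first}
\frac{q_j}{\delta}\leq\frac{f_j}{\Delta}\leq1\qquad(j=0,1).
\end{equation}
The first inequality is strict when $j=1$ and $d\geq2$.

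Let $t$ be the largest integer with $H^0(\sQ_C(-t))\neq0$. Lemma \ref{lem:curve} shows that $td\leq\delta$ and that $q_j$ is convex for $j\geq1$.

\smallskip
\emph{Case 1: $t\leq k$.}
For $1\leq j\leq k$ we have $q_j\leq q_1\phi_k(j)$ by convexity, while $f_j\geq f_1\phi_k(j)$.
So $q_j/\delta\leq f_j/\Delta$ for $0\leq j\leq k$, and $q_j=0$ for $j>k$.
If $d\geq2$, the inequality is strict for $j=1$.
If $d=1$, it is strict for $j=2$, since then $q_2\leq\delta-1$ and $f_2=\Delta-1$.
Summing and using \eqref{eq:lower} gives $r/\delta<(r+s)/\Delta$, a contradiction.

\smallskip
\emph{Case 2: $H^0(\sK_C(-k-1))\neq0$.}
Let $\sA$ be given by Proposition \ref{prop:comparison}(2) with $a=k+1$.
Put $\sA'=\sD\otimes\sA^{-1}$ and $j_0=\lfloor\deg(\sA')/d\rfloor$.
Then $j_0<k$, and $u_y=0$ for $|y|>j_0$.
For $1\leq j\leq j_0$, Lemma \ref{lem:curve}(2) applied to $\sQ_C/\sA$ gives
\[
q_j\leq h^0(\sA(-j))+h^0(\sA'(-j)),
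\]
and both line bundles have nonnegative degree.
If one is nonspecial, then $q_j\leq\delta-2jd+2-g\leq f_j-\ell$.
If both are special, then
\[
q_j\leq\delta/2-jd+2\leq\delta/2-(j-1)d,\qquad\text{while}\qquad f_j\geq\Delta/2-(j-1)d.
\]
In both situations $q_j/\delta\leq f_j/\Delta$.
Together with \eqref{eq:first}, \eqref{eq:lower} and $f_k>0$, this gives
\[
\frac r\delta\leq\frac1\Delta\sum_{j=0}^{j_0}p_jf_j<\frac{r+s}\Delta,
\]
a contradiction.

\smallskip
From now on assume $t\geq k+1$ and $H^0(\sK_C(-k-1))=0$. Put
\[
w=k+m-t,\qquad c_j=f_j-q_j.
\]
Then $\ell\leq\Delta-td\leq wd$ and $1\leq w<m$.
The sequence $c_j$ is concave for $1\leq j\leq k+1$, and $c_{k+1}\geq0$ by \eqref{eq:KQF}.
Proposition \ref{prop:comparison}(1) gives $u_y\leq u_y'$ for $|y|>k$, so
\begin{equation}\label{eq:s}
s=\sum_y(u'_y-u_y)\geq\sum_{j=0}^kp_jc_j.
\end{equation}
In the two remaining cases we show that $r/\delta<s/\ell$.

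\smallskip
\emph{Case 3: $\sD(-1)$ is nonspecial.}
Let $b$ be the largest integer in $[1,k]$ with $\sD(-b)$ nonspecial, and put $v=k+1-b$.
Then $c_j\geq\ell$ for $0\leq j\leq b$. By concavity, $c_j\geq\ell(k+1-j)/v$ for $b\leq j\leq k$.
So \eqref{eq:s} gives
\begin{equation}\label{eq:average}
\frac s\ell\geq\frac1v\sum_{j=0}^kp_j\min\{v,k+1-j\}=\frac1v\sum_{i=0}^{v-1}P(k-i).
\end{equation}

Suppose first that $v\leq w$.
By \eqref{eq:first} and convexity, $q_j\leq\delta\phi_t(j)$ for all $j\geq 0$.
Hence $r/\delta\leq\Psi(t)\leq\Psi(k+m-v)$.
This is less than $s/\ell$ by \eqref{eq:average} and Lemma \ref{lem:numerical} for the pair $(0,v-1)$.

Now suppose that $v>w$. Then $b<k$, so $\sD(-b-1)$ is special.
A nonzero section of $\sQ_C(-t)$ maps to a nonzero section of $\sF_C(-t)$, because $t\geq k+1$.
It gives an inclusion $\sO_C(t-k-1)\subseteq\sF_C(-k-1)$ of colength $\Delta-td\leq wd$.
Since $H^1(\sF_C(-k-1))=0$, we deduce
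\[
h^0(\omega_C(k+1-t))=h^1(\sO_C(t-k-1))\leq wd.
\]
By Serre duality $\sD(-b-1)$ embeds in $\omega_C$. Therefore
\[
h^0(\sD(-j_1))\leq wd,\qquad\text{where } j_1=t+1-v\geq2.
\]
Twisting a line bundle by $\sO_C(1)$ adds at most $d$ sections, so $q_j\leq d(w+j_1-j)$ for $0\leq j\leq j_1$.
By convexity, $q_j\leq wd(t+1-j)_+/v$ for $j\geq j_1$.
These two bounds combine to
\[
q_j\leq d\left(\frac wv(t+1-j)_++\frac{v-w}v(t-v+1-j)_+\right)\qquad(j\geq0).
\]
Summing with \eqref{eq:sums} and using $(v-w)\Psi(t-v)\geq1$, we find
\[
r\leq d\left(\frac wv\,t\Psi(t)+\frac{v-w}v(t-v)\Psi(t-v)+1\right)\leq td\left(\frac wv\Psi(t)+\frac{v-w}v\Psi(t-v)\right).
\]
Lemma \ref{lem:numerical} for the pairs $(0,w-1)$ and $(w,v-1)$ gives
\[
w\Psi(t)<\sum_{i=0}^{w-1}P(k-i),\qquad (v-w)\Psi(t-v)<\sum_{i=w}^{v-1}P(k-i).
\]
As $td\leq\delta$, comparison with \eqref{eq:average} yields $r/\delta<s/\ell$.

\smallskip
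\emph{Case 4: $\sD(-1)$ is special.}
Here $0\leq\delta-d\leq2g-2$. Put $\epsilon=d/2-1\geq0$.
Clifford's theorem gives $q_1\leq\delta/2-\epsilon$.
Clifford's theorem and Riemann--Roch give $q_0\leq\max\{\delta/2,\delta-g\}\leq\delta/2+\epsilon$.
Since $\Psi(k)\geq2$, it follows that
\begin{equation}\label{eq:half}
q_0+q_1(\Psi(k)-1)\leq\frac\delta2\Psi(k).
\end{equation}
Define $\gamma>0$ by $q_{k+1}=\gamma\delta\phi_t(k+1)$.
Convexity gives $\gamma\delta\leq q_1$, so $\gamma\leq1/2$.
It also bounds $q_j$ by the linear interpolation of its values at $1$, $k+1$ and $t+1$:
\[
q_j\leq q_1\phi_k(j)+\gamma\delta\bigl(\phi_t(j)-\phi_k(j)\bigr)\qquad(j\geq1).
\]
Summing with \eqref{eq:sums} and \eqref{eq:half}, we obtain
\begin{equation}\label{eq:r4}
\frac r\delta\leq\frac12\Psi(k)+\gamma\bigl(\Psi(t)-\Psi(k)\bigr).
\end{equation}

On the other hand, $c_j\geq c_1\phi_k(j)$ for $1\leq j\leq k$ by concavity.
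So \eqref{eq:s}, \eqref{eq:half} and $f_0\geq f_1$ give
\[
s\geq c_0+c_1(\Psi(k)-1)\geq(f_1-\delta/2)\Psi(k).
\]
We have $f_1\geq kd+q_{k+1}\geq kd+\gamma d(t-k)$ and $\delta\leq(k+m)d-\ell$. Using $\gamma\leq1/2$ and $\ell\leq wd$,
\[
f_1-\frac\delta2\geq\frac\ell2+d\left(\frac{k-m}2+\gamma(t-k)\right)\geq\frac\ell2+\gamma d(k-w)\geq\ell\left(\frac12+\gamma\,\frac{k-w}w\right).
\]
Therefore
\begin{equation}\label{eq:s4}
\frac s\ell\geq\frac12\Psi(k)+\gamma\left(\frac kw\Psi(k)-\Psi(k)\right).
\end{equation}
By Lemma \ref{lem:numerical} and \eqref{eq:sums}, $w\Psi(t)<\sum_{i=0}^{w-1}P(k-i)\leq k\Psi(k)$.
So \eqref{eq:r4} and \eqref{eq:s4} give $r/\delta<s/\ell$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}, parts (1) and (2)]
Suppose $N:=k+m<\theta k$, and write $P(x)=\sum_{i=0}^{n-1}a_ix^i$.
The convex function $i\mapsto\theta^i$ agrees with $i+1$ at $i=0$ and $i=n-1$, so $\theta^i\leq i+1$ in between.
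Since $P$ is convex on $[0,N]$,
\[
\Psi(N-1)\leq\frac1{N-1}\int_{1/2}^{N-1/2}P(x)\,dx\leq\frac1N\int_0^NP(x)\,dx=\sum_i\frac{a_iN^i}{i+1}<P(k).
\]
This proves (1). For (2), apply (1) and Theorem \ref{thm:main} to $\sL=\sO_X(m)$ and the twist $k-m$.
\end{proof}

The proof of Theorem \ref{thm:C} uses two classical results.
The first is Castelnuovo's theorem that forms of degree $a$ cut out the complete series $H^0(\sO_C(a))$ for all $a\geq\max\{0,d-2\}$. See \cite[Theorem 1.1]{GLP} for a proof in every characteristic.
The second is a special case of Macaulay's theorem.

\begin{lemma}\label{lem:macaulay}
Let $h$ be the Hilbert function of a standard graded algebra, and let $a\geq1$ and $0\leq v\leq a$ be integers.
If $h(a)<(v+1)(a+1-v/2)$, then $h(a+1)\leq h(a)+v$.
\end{lemma}
\begin{proof}
Write $h(a)=\sum_{i=i_0}^a\binom{n_i}{i}$ with $n_a>\dots>n_{i_0}\geq i_0\geq1$.
Macaulay's theorem \cite[Theorem 4.2.10]{BH} says that $h(a+1)\leq\sum\binom{n_i+1}{i+1}$.
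By hypothesis, $h(a)<(a+1)+a+\dots+(a+1-v)\leq\binom{a+2}{a}$.
So each $n_i$ equals $i$ or $i+1$, and the latter occurs at most $v$ times.
Terms with $n_i=i+1$ grow by one, and the others do not change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $e=\max\{0,d-2\}$, so that $k\geq2e$.
Suppose the kernel bundle of $\sF=\sO_X(k)$ is not stable, and use the notation of Section \ref{sec:compare}, with $\Delta=kd$.
We will show that for all $y$,
\begin{equation}\label{eq:termwise}
\frac{u_y}{\delta}\leq\frac{u'_y-u_y}{\ell}.
\end{equation}
When $|y|=k$ the inequality is strict, because $q_k=0$ and $u'_y\geq1$.
Summing over $y$ will then give $r/\delta<s/\ell$, contradicting \eqref{eq:destab}.
Let $j=|y|$. We may assume $jd\leq\delta$, since otherwise $u_y=0$.

First let $j\leq k-e$. Then $u'_y=f_j$ by Castelnuovo's theorem.
Also $\deg\sF_C(-j)\geq ed\geq2g$, as $g\leq\binom{d-1}2$.
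So $\sF_C(-j)$ is nonspecial and has at least $\frac12\deg\sF_C(-j)+1$ sections.
By \eqref{eq:basic} and Lemma \ref{lem:curve}(1),
\begin{equation}\label{eq:two}
\begin{cases}
q_j\leq\delta\ \text{ and }\ f_j-q_j\geq\ell&\text{if $\sD(-j)$ is nonspecial},\\
q_j\leq\delta/2\ \text{ and }\ f_j-q_j\geq\ell/2&\text{if $\sD(-j)$ is special}.
\end{cases}
\end{equation}
Both alternatives imply \eqref{eq:termwise}.

Now let $j>k-e$ and $u_y>0$, and put $i=k-j$.
Then $\ell\leq id$ and $1\leq i<e=d-2$.
Since $2jd>kd>\delta$, Proposition \ref{prop:comparison} shows that $V_y^{\sQ}\to V_y^{\sF}$ is injective.
Let $\xi\in H^1(\sK_C(-k))$ be the class of the restriction of \eqref{eq:KQF} to $C$.
Put $R=\operatorname{Sym}H^0(\sO_X(1))$ and $h(a)=\dim(R_a\xi)$, so that $h$ is the Hilbert function of $R/\operatorname{Ann}(\xi)$.

The image of $H^0(\sQ_C(a-k))$ in $H^0(\sO_C(a))$ is the kernel of multiplication by $\xi$.
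The space $V_y^{\sF}$ contains the image of $R_i$, and $R_e$ maps onto $H^0(\sO_C(e))$.
Using \eqref{eq:two} at the index $k-e$, we get
\[
u'_y-u_y\geq h(i),\qquad h(e)\geq f_{k-e}-q_{k-e}\geq\ell/2.
\]
Put $\tau(a)=\frac\ell\delta(ad-\ell+1)$.
Since $u_y\leq h^0(\sD(-j))\leq id-\ell+1$, it suffices to prove $h(i)\geq\tau(i)$.

From $\delta\geq2ed-\ell$ we get $\tau(e)\leq\ell/2$ if $\ell\geq2$, and $\tau(e)\leq1$ if $\ell=1$. Thus $h(e)\geq\tau(e)$.
Let $v=\lfloor\ell d/\delta\rfloor$.
As $\delta\geq jd\geq(d-1)d$, we have $v\leq\ell/(d-1)<i+1$. So $v\leq i$ and $v/2\leq\ell/d$.
Hence for $a\geq i$,
\[
\tau(a)=\frac{\ell d}{\delta}\left(a-\frac\ell d+\frac1d\right)\leq(v+1)\left(a+1-\frac v2\right).
\]
If $h(a)<\tau(a)$ for some $a\geq i$, Lemma \ref{lem:macaulay} gives $h(a+1)\leq h(a)+v<\tau(a+1)$.
So $h(i)<\tau(i)$ would imply $h(e)<\tau(e)$, which is false. This proves \eqref{eq:termwise}.
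\end{proof}

\section{Optimality}

Our examples are destabilized by the sections vanishing along a divisor. This is a familiar mechanism; compare \cite{Bre} and \cite{DHJS}.
The first example, together with Theorem \ref{thm:main}, proves Theorem \ref{thm:A}.

\begin{proposition}\label{prop:sharp}
Let $Z$ be a hypersurface of degree $m\geq1$ in a hyperplane $\Pi\subset\PP^n$.
Then $\sL=\sI_Z(m)$ is $0$-regular of degree $m$. For $k\geq1$, the sheaf $\sM_{\sL(k)}$ is stable if and only if \eqref{eq:star} holds.
\end{proposition}
\begin{proof}
The sequence $0\to\sO_{\PP^n}(m-1)\to\sL\to\sO_\Pi\to0$ shows that $\sL$ is $0$-regular.
It also shows that $\sM_{\sL(k)}$ contains $\sM_{\sO_{\PP^n}(k+m-1)}$, which has slope $-1/\Psi(k+m-1)$.
The quotient has rank $P(k)$ and degree $-1$.
So stability forces $\Psi(k+m-1)<P(k)$. The converse is Theorem \ref{thm:main}.
\end{proof}

For examples with line bundles we use the following test.

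\begin{lemma}\label{lem:test}
Let $\sF$ be a globally generated line bundle on a smooth variety $X$, and let $Y$ be a prime divisor with $\deg_H(Y)\leq\deg_H(\sF)$. If
\[
\frac{h^0(\sF|_Y)}{\deg_H(Y)}<\lambda:=\frac{h^0(\sF)-1}{\deg_H(\sF)},
\]
then $\sM_{\sF}$ is not $\mu_H$-semistable.
\end{lemma}
\begin{proof}
The hypothesis gives $h^0(\sF(-Y))-1>\lambda\deg_H(\sF(-Y))\geq0$.
The kernel of the evaluation map of $\sF(-Y)$ is a subsheaf of $\sM_{\sF}$ of rank $h^0(\sF(-Y))-1$ and degree at least $-\deg_H(\sF(-Y))$.
Its slope exceeds $-1/\lambda=\mu_H(\sM_{\sF})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}, part (3)]
Let $Y\subset\PP^{n-1}\times\PP^1$ be a smooth divisor in $|\sO(m,b)|$, where $b\geq1$.
Polarize it by $\sO_Y(1)=\sO(1,1)|_Y$, so that $\deg(Y)=(n-1)m+b$.
The sequences
\[
0\to\sO(j-m,j-b)\to\sO(j,j)\to\sO_Y(j)\to0
\]
and the K\"unneth formula show that $\sO_Y$ is $m$-regular, and that
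\[
h^0(\sO_Y(k))=(k+1)P(k)+(b-k-1)P(k-m).
\]
So $h^0(\sO_Y(k))/\deg(Y)\to P(k-m)$ as $b\to\infty$.
Our assumption says that $\theta(k-m+n/2)\leq k$. By the inequality of arithmetic and geometric means,
\[
P(k-m)\leq\frac{(k-m+n/2)^{n-1}}{(n-1)!}\leq\frac{k^{n-1}}{n!}<\lambda_\infty:=\frac1{k\,(n-1)!}\sum_{a=1}^ka^{n-1}.
\]
Fix $b$ with $h^0(\sO_Y(k))/\deg(Y)<\lambda_\infty$.

For $c\geq1$, let $X=\PP(\sO_Y(1)\oplus\sO_Y(c))$ be the bundle of rank $1$ quotients, and let $H$ be the tautological divisor.
Then $H$ is very ample, $H^n=(1+c+\dots+c^{n-1})\deg(Y)$, and
\[
H^i(\sO_X(j))=\bigoplus_{a=0}^jH^i\bigl(\sO_Y(j+a(c-1))\bigr)\qquad(j\geq-1).
\]
Since $m\geq n-1$, this shows that $\sO_X$ is $m$-regular.
It also shows that $(h^0(\sO_X(k))-1)/(kH^n)\to\lambda_\infty$ as $c\to\infty$.
The quotient $\sO_Y(1)$ embeds $Y$ in $X$ as a divisor on which $H$ restricts to the given polarization.
For $c\gg0$, Lemma \ref{lem:test} applies.
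\end{proof}

\begin{remark}\label{rem:degree}
In this construction take $n=2$, $k=m\geq7$, $b=3m$ and $c=3$. Then
\[
\deg(Y)=4m,\quad h^0(\sO_Y(m))=m^2+4m,\quad H^2=16m,\quad h^0(\sO_X(m))=(m+1)(5m^2+4m).
\]
So $\lambda>(5m+9)/16\geq(m+4)/4$, and Lemma \ref{lem:test} applies.
We obtain smooth surfaces of arbitrarily large degree $d$ on which $\sM_{\sO_X(d/16)}$ is not semistable.
\end{remark}

\begin{remark}\label{rem:adjoint}
Fix $k\geq1$.
Let $X$ be the blow-up at one point of a smooth surface of degree $e\geq4$ in $\PP^3$.
Write $A$ for the pulled back hyperplane class and $Y$ for the exceptional curve.
Then $H=2A-Y$ is very ample, and $K_X+kH=(e-2)A+(k-1)H$ is base point free.
For $\sF=\sO_X(K_X+kH)$ we have
\[
\deg_H(Y)=1,\quad h^0(\sF|_Y)=k,\quad h^0(\sF)\geq\binom{e+1}3,\quad \deg_H(\sF)\leq2e(e+2k-4).
\]
By Lemma \ref{lem:test}, $\sM_{\sF}$ is not $\mu_H$-semistable for $e\gg0$.
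\end{remark}

Two questions are left open here.
Theorem \ref{thm:C} and Remark \ref{rem:degree} place the best coefficient of $d$ between $1/16$ and $2$, and we have not determined it.
We also have no analogue of Theorem \ref{thm:A} in higher rank, where bounding the sections of $\sQ_C$ by those of its determinant loses too much.

\begin{thebibliography}{DHJS}

\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Bre]{Bre} H. Brenner, \emph{Looking out for stable syzygy bundles}, Adv. Math. \textbf{219} (2008), 401--427.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[But]{But} D. C. Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. \textbf{39} (1994), 1--34.

\bibitem[Coa]{Coa} I. Coand\u{a}, \emph{On the stability of syzygy bundles}, Internat. J. Math. \textbf{22} (2011), 515--534.

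\bibitem[DHJS]{DHJS} L. Devey, M. Hering, K. Jochemko and H. S\"u\ss, \emph{On the instability of syzygy bundles on toric surfaces}, arXiv:2409.04666.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, 1992, 149--156.

\bibitem[ELM]{ELM} L. Ein, R. Lazarsfeld and Y. Mustopa, \emph{Stability of syzygy bundles on an algebraic surface}, Math. Res. Lett. \textbf{20} (2013), 73--80.

\bibitem[Fle]{Fle} H. Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. \textbf{59} (1984), 635--650.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

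\bibitem[JR]{JR} C. Jiang and P. Ren, \emph{Stability of syzygy bundles on varieties of Picard number one}, arXiv:2412.00476.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[Mon]{Mon} S. Mondal, \emph{Stability of syzygy bundles of Gieseker stable sheaves on surfaces}, arXiv:2612.40463.

\bibitem[Mum]{Mum} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton University Press, 1966.

\bibitem[Rek]{Rek} N. Rekuski, \emph{Stability of kernel sheaves associated to rank one torsion-free sheaves}, arXiv:2303.13459.

\bibitem[Sar]{Sar} S. Sarkar, \emph{Stable and unstable syzygy bundles on certain Picard rank one varieties}, arXiv:2607.10585.

\end{thebibliography}

\end{document}
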